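\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\renewcommand{\O}[1]{\mathscr{O}_{#1}}
\newcommand{\T}[1]{\mathscr{T}_{#1}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sF}{\mathscr F}
\newcommand{\sP}{\mathscr P}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
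\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\depth}{depth}

\title[The Lipman--Zariski conjecture for rational singularities]{The Lipman--Zariski conjecture for rational singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Lipman--Zariski conjecture for tame rational singularities of arbitrary dimension in characteristic $p \ge 11$, and we show that this bound is optimal.
More precisely, a rational singularity with free tangent sheaf is $F$-pure in this range, and its Frobenius morphism is a quotient by $\mu_p^n$.
Among rational hypersurface singularities, the only counterexamples to the conjecture are $x_0 \cdots x_d = g^p$.
In every positive characteristic, the conjecture holds for Cohen--Macaulay varieties that are smooth in codimension three.
\end{abstract}

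\maketitle

\section{Introduction}

The LZ (= Lipman--Zariski) conjecture predicts that a variety $X$ is smooth as soon as its tangent sheaf $\T X$ is locally free~\cite{Lip65}.
Over $\mathbb C$, a counterexample has recently been announced~\cite{Ope26}, but there are two positive results which hold in every dimension.
The conjecture is true for rational, and even log canonical, singularities~\cite{GKKP11, Dru14, GK14}, and it is true for varieties that are smooth in codimension two~\cite{SvS85, Fle88}.
The proofs rest on Hodge theory.

In characteristic $p > 0$, Lipman's surface $xy = z^p$ has free tangent sheaf although it is a rational double point.
Graf asked to what extent this example is unique, and he answered the question for rational double points~\cite{Gra22}.
If $p \ge 7$, the only counterexamples among them are $xy = z^{mp}$.
In particular, none of them is \emph{tame}: the determinant of the intersection matrix of a resolution is always divisible by $p$.

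In higher dimensions, the known results start from a hypothesis on Frobenius.
A variety with locally free tangent sheaf is locally Frobenius liftable if it is strongly $F$-regular, by Kawakami and Sato~\cite[Thm.~C]{KS25}, and more generally if it is $F$-pure, by Kawakami~\cite[Thm.~G]{Kaw26b}.
See also~\cite[Thm.~D]{Kaw26a}.
Rational singularities need not be $F$-pure, however.
We show that a free tangent sheaf forces them to be, once $p$ exceeds a bound that does not depend on the dimension.

We work over an algebraically closed field $k$ of characteristic $p > 0$.
Resolution of singularities not being available, \emph{rational} means pseudo-rational in the sense of~\cite{LT81}.
If $\T X$ is locally free, then $K_X$ is Cartier and this is the same as being Cohen--Macaulay and klt.

\begin{thm}[Rational singularities with free tangent sheaf] \label{main}
Let $(0 \in X)$ be an $n$-dimensional rational singularity in characteristic $p \ge 11$, with complete local ring $R$.
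Assume that $\T X$ is free.
Then the following hold.
\begin{enumerate}
\item The module $\Der(R)$ has a basis of commuting derivations $h_1, \dots, h_n$ with $h_i^p = h_i$.
In particular, the Frobenius morphism of $\Spec R$ is the quotient by an action of $\mu_p^n$ which is free on the regular locus.
\item The singularity $(0 \in X)$ is $F$-pure.
\item We have $\Cl(R)[p] \cong (\mathbb Z/p)^d$, where $d$ is the dimension of the kernel of the evaluation map $\T X \otimes k(0) \to T_0 X$.
If $d = 0$, then $(0 \in X)$ is smooth.
\end{enumerate}
\end{thm}

Let us call $(0 \in X)$ \emph{tame} if $\Cl(R)$ has no $p$-torsion.
For rational surface singularities this agrees with Graf's definition, since the order of $\Cl(R)$ is the absolute value of the determinant mentioned above~\cite{Lip69}.

\begin{cor}[LZ conjecture for tame rational singularities] \label{tame}
In characteristic $p \ge 11$, a tame rational singularity with free tangent sheaf is smooth. \qed
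\end{cor}

Both statements fail for every $p \le 7$.
For $p \le 5$, this is shown by the rational double point $E_8^0$~\cite{Gra22}.
For $p = 7$ they are true for surfaces, but the threefold
\[ w^2 = x^3 + a^7 x + b^7 \]
is rational and tame, has free tangent sheaf, and is not $F$-pure (Example~\ref{seven}).
Moreover, there is no $p$ for which ``rational'' can be replaced by ``klt'' in Theorem~\ref{main} (Example~\ref{noncm}).

For hypersurfaces we can write down all counterexamples.
They are direct generalizations of Lipman's.

\begin{thm}[Uniqueness of Lipman's example] \label{hyp}
Let $(0 \in X)$ be a non-smooth rational hypersurface singularity of dimension $n$ in characteristic $p \ge 11$.
Then $\T X$ is free if and only if, in suitable formal coordinates $x_0, \dots, x_n$, the equation of $X$ is
\[ x_0 x_1 \cdots x_d = g(x_0, \dots, x_n)^p \]
for some $1 \le d \le n$ and some power series $g$ without constant term.
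\end{thm}

Our last result is a counterpart of the theorem of van Straten, Steenbrink and Flenner.
Its first part makes no assumption on $p$, on discrepancies, or on Frobenius.

\begin{thm}[Size of the singular locus] \label{purity}
Let $X$ be a normal Cohen--Macaulay variety in characteristic $p > 0$ with locally free tangent sheaf.
\begin{enumerate}
\item Every component of the singular locus has codimension at most three.
In particular, isolated Cohen--Macaulay singularities of dimension $\ge 4$ satisfy the LZ conjecture.
\item If $p \ge 11$ and $X$ has rational singularities, then every component of the singular locus has codimension two.
\end{enumerate}
\end{thm}

We do not know whether codimension three can actually occur in the first part.

\begin{rem}
By Theorem~\ref{main} and~\cite[Thms.~G and~1.2]{Kaw26b}, a rational singularity with free tangent sheaf in characteristic $p \ge 11$ is Frobenius liftable, and it satisfies the Logarithmic Extension Theorem for forms of every degree.
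Our results apply to all klt threefolds in characteristic $p \ge 11$, as these are Cohen--Macaulay~\cite[Cor.~1.3]{ABL22}.
The proof of Theorem~\ref{main} only uses that $X$ satisfies $(S_4)$ and is rational at the points of codimension $\le 3$.
\end{rem}

The proofs go as follows.
The vector fields vanishing at a point give rise to a restricted Lie algebra, and we need to show that it is a torus.
This is equivalent to the surjectivity of the Cartier operator on reflexive $1$-forms.
A depth argument, taken from~\cite{Kaw22} and~\cite{KS25}, then reduces the problem to points of codimension at most three, whose residue fields are in general imperfect.
At such a point we would like to use Reid's crepant blowup~\cite{Rei80}, but vector fields need not lift to it.
We blow up the largest ideal that is stable under all derivations instead.
We show that either this blowup is crepant and its tangent sheaf is again free, or the singularity is a complete intersection of a special shape.
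In the second case, a nilpotent vector field produces weights that contradict the Brian\c con--Skoda theorem.

\section{Basic definitions}

Until the end of Section~\ref{sec three}, $X$ is a normal variety of dimension $n$ with locally free tangent sheaf, and $\xi \in X$ is a point of codimension $c$, not necessarily closed.
We let $(R, \m, K)$ be the completion of the strict henselization of $\O{X, \xi}$.
The field $K$ is separably closed and has a $p$-basis of $n - c$ elements.
The map $\O{X, \xi} \to R$ is faithfully flat, and base change along it commutes with $F_*$ and with K\"ahler differentials.
Hence $T \coloneqq \Der(R)$ and its dual $\Omega$ are free of rank $n$.
As $R$ is normal, the common kernel of all derivations is $R^p$.

\begin{dfn}[Toral points] \label{dfn toral}
The \emph{isotropy algebra} of $\xi$ is the restricted Lie algebra
\[ \g \coloneqq \{ v \in T \mid v(R) \subset \m \} \big/ \m T \]
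over $K$.
We write $d \coloneqq \dim_K \g$.
The point $\xi$ is \emph{toral} if $\g$ has a basis of commuting elements satisfying $h^{[p]} = h$.
\end{dfn}

Regular points have $d = 0$, so they are toral.
In general, $\xi$ is toral if and only if $\g \otimes \overline K$ contains no element $v \ne 0$ with $v^{[p]} = 0$.
Indeed, the latter condition implies that $\g$ is abelian~\cite{Chw65}, and a $p$-linear map with invertible matrix over a separably closed field has a basis of fixed vectors.

The annihilator of $\g$ in $\Omega / \m \Omega$ is spanned by $\d R$.
If the differentials of $z_{d+1}, \dots, z_n \in R$ form a basis of this annihilator, then
\begin{equation} \label{F}
\sF \coloneqq \{ v \in T \mid v(z_j) = 0 \text{ for all } j \}
\end{equation}
is a direct summand of $T$, closed under brackets and $p$-th powers.
It satisfies $\sF(R) \subset \m$ and $\sF / \m \sF = \g$.

Let $Z_X^1 \subset F_* \Omega_X^{[1]}$ be the sheaf of closed reflexive $1$-forms.
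The Cartier operator on the smooth locus extends to a map $C \colon Z_X^1 \to \Omega_X^{[1]}$, whose kernel is the reflexive hull of $F_* \O X / \O X$.
By~\cite[\S7.1]{Kat72}, it satisfies
\begin{equation} \label{cartier}
\langle C\alpha, v \rangle^p = \langle \alpha, v^p \rangle - v^{p-1} \langle \alpha, v \rangle.
\end{equation}

\begin{dfn}[Rational points]
We say that $X$ is \emph{rational at $\xi$} if $\O{X, \xi}$ is Cohen--Macaulay and canonical.
\end{dfn}

This condition passes to \'etale neighbourhoods.
The Brian\c con--Skoda theorem for pseudo-rational rings~\cite[Thm.~2.1]{LT81} therefore gives
\begin{equation} \label{BS}
\overline{\q^c} \subset \q \quad \text{for every parameter ideal } \q \subset R,
\end{equation}
where the bar denotes integral closure.
In particular, $\m^c \subset \q$ if $\q$ is a minimal reduction of $\m$.

\begin{rem}[Complementary minors] \label{minors}
Suppose that $R = K[[u_1, \dots, u_{c+b}]] / (F_1, \dots, F_b)$ is a complete intersection, and let $\tau = (\tau_1, \dots, \tau_{n-c})$ be a $p$-basis of $K$.
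The Jacobian matrix of the $F_l$ with respect to $(u, \tau)$ defines a complex
\[ 0 \longrightarrow T \longrightarrow R^{n+b} \longrightarrow R^b \longrightarrow 0 \]
which is exact on the regular locus.
Since $R$ is normal, the $n \times n$ minors of the first map are equal to the complementary $b \times b$ minors of the second one, up to signs and one common unit.
In particular, all these minors lie in $\m^d$.
\end{rem}

\section{Toral points and the Cartier operator}

\begin{prp}[Characterization of toral points] \label{toral}
The following are equivalent.
\begin{enumerate}
\item The point $\xi$ is toral.
\item The module $T$ has a basis $h_1, \dots, h_n$ of commuting derivations with $h_i^p = h_i$.
\item The Cartier operator $C \colon Z_X^1 \to \Omega_X^{[1]}$ is surjective at $\xi$.
\end{enumerate}
In this case $X$ is $F$-pure at $\xi$.
Furthermore, one can arrange that $h_1, \dots, h_d$ map $R$ into $\m$, and that there are units $z_{d+1}, \dots, z_n$ with $h_i(z_j) = \delta_{ij} z_j$ for all $i$.
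\end{prp}

\begin{proof}
(1) $\Rightarrow$ (2).
Adding $1$ if necessary, we may assume that the $z_j$ in~\eqref{F} are units.
Fix a basis of $\g$ as in Definition~\ref{dfn toral}.
Suppose that $h_1, \dots, h_{i-1}$ have been constructed.
Then $\Pi = \prod_{l < i} \big( 1 - (\operatorname{ad} h_l)^{p-1} \big)$ projects $T$ onto their centralizer.

If $i \le d$, lift the $i$-th basis element of $\g$ to $v \in \sF$.
Since $\g$ is abelian, we may replace $v$ by $\Pi v$.
The derivation $w = v^p - v$ lies in $\m \sF$, so it maps $R$ into $\m^2$.
Therefore $v^{p^{e+1}} - v^{p^e} = w^{p^e} \in \m \sF$ tends to zero as $e \to \infty$, and we can take $h_i = \lim v^{p^e}$.

If $i > d$, choose $v \in T$ with $v(z_j) = \delta_{ij} z_j$.
As $\Pi v - v \in \sF$, we may again replace $v$ by $\Pi v$.
We have $v^p - v \in \sF$, say $v^p - v = \sum_{l \le d} a_l h_l$.
This derivation commutes with $v, h_1, \dots, h_{i-1}$, so these annihilate the $a_l$.
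Choose $b_l \in R$ with $b_l - b_l^p = a_l$.
Then $\d b_l = \d a_l$, so the $b_l$ are annihilated as well.
It follows that $h_i = v + \sum b_l h_l$ commutes with $h_1, \dots, h_{i-1}$, and $h_i^p = v^p + \sum b_l^p h_l = h_i$.
This also proves the last assertion of the proposition.

(2) $\Rightarrow$ (3).
The dual basis $\alpha_1, \dots, \alpha_n$ of $\Omega$ consists of closed forms, and $C\alpha_i = \alpha_i$ by~\eqref{cartier}.
Hence $C(f^p \alpha_i) = f \alpha_i$ for all $f \in R$.
Also, the $h_i$ give an eigenspace decomposition
\begin{equation} \label{eigen}
R = \bigoplus_{\chi \in \mathbb F_p^n} R_\chi, \qquad R_0 = R^p,
\end{equation}
so $R$ is $F$-pure.
Both properties descend to $\O{X, \xi}$.

(3) $\Rightarrow$ (1).
Given $\beta \in \Omega$, write $\beta = C\alpha$.
By~\eqref{cartier}, we have $\langle \beta, v \rangle^p = \langle \alpha, v^{[p]} \rangle$ in $K$ for all $v \in \g$.
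Both sides are polynomial in $v$ and $K$ is infinite, so the identity holds on $\g \otimes \overline K$.
Thus $v^{[p]} = 0$ implies $v = 0$.
\end{proof}

\begin{lem}[Cohomological criterion] \label{criterion}
Let $\pi \colon W \to \Spec \O{X, \xi}$ be a birational morphism of finite type, where $W$ is normal and $\T W = \pi^* \T X$.
Assume that all points of $W$ are toral, that $\mathrm H^0(W, \O W) = \O{X, \xi}$, and that $\mathrm H^1(W, \O W) = \mathrm H^2(W, \O W) = 0$.
Then $\xi$ is toral.
\end{lem}

\begin{proof}
By Proposition~\ref{toral}, $W$ is $F$-pure.
So $B = F_* \O W / \O W$ is locally a direct summand of $F_* \O W$, hence reflexive, and the sequence
\[ 0 \longrightarrow B \longrightarrow Z_W^1 \xrightarrow{\ C\ } \Omega_W^{[1]} \longrightarrow 0 \]
is exact.
The assumptions give $\mathrm H^1(W, B) = 0$ and $\mathrm H^0(W, \Omega_W^{[1]}) = \Omega_{X, \xi}^{[1]}$.
Thus $C$ is surjective at $\xi$.
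\end{proof}

Taking for $W$ the punctured spectrum, we obtain:

\begin{cor} \label{depth four}
If $\depth \O{X, \xi} \ge 4$ and all other points of $\Spec \O{X, \xi}$ are toral, then $\xi$ is toral. \qed
\end{cor}

For the next two lemmas, assume that $\xi$ is toral and choose $h_i$ and $z_j$ as in the last assertion of Proposition~\ref{toral}.
Let $L$ be the fraction field of $R$.
Each $R_\chi$ in~\eqref{eigen} has rank at most one over $R^p$, and hence exactly one because $[L : L^p] = p^n$.
If $0 \ne f \in R_\chi$, then $R_\chi = R \cap L^p f$ and $\dlog f \in \Omega$, so $\Div f$ is divisible by $p$.
The following computation is in the spirit of Samuel's purely inseparable descent~\cite{Sam64}.

\begin{lem}[Class group] \label{class}
If $\xi$ is toral, then $\Cl(R)[p] \cong (\mathbb Z/p)^d$.
If in addition $d = 0$, then $R$ is regular.
\end{lem}

\begin{proof}
Sending $\chi$ to the class of $\frac1p \Div f$, where $0 \ne f \in R_\chi$, defines a homomorphism $\mathbb F_p^n \to \Cl(R)[p]$.
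Its kernel consists of those $\chi$ for which $R_\chi$ contains a unit.
By the choice of the $h_i$, this means $\chi_1 = \dots = \chi_d = 0$.

For surjectivity, suppose that $pD = \Div f$ with $f \in L$.
The module $f^{-1} R$ is stable under $T$, because at every prime of height one it is generated by a $p$-th power.
If $\mathrm{pr} = \prod (1 - h_i^{p-1}) \colon L \to L^p$, then $g \mapsto f \cdot \mathrm{pr}(g / f)$ is therefore an $R^p$-linear projection of $R$ onto $R \cap L^p f$.
Under $R^p \cong R$, the latter is the divisorial module of $D$.
By the Krull--Schmidt theorem, it is isomorphic to some $R_\chi$.

If $d = 0$, then each $R_\chi$ is generated over $R^p$ by a unit, and $R$ is regular by Kunz's theorem.
\end{proof}

\begin{lem}[Isolated toral points] \label{isolated}
Assume that $\xi$ is toral, that $\depth R \ge 3$, and that the punctured spectrum $U$ of $R$ is regular.
Then $R$ is regular.
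\end{lem}

\begin{proof}
We have $\mathrm H^1(U, \O U) = 0$.
As $\Omega_U^1$ is free and $F_* \O U / \O U$ is a summand of $F_* \O U$, we get $\mathrm H^1(U, Z_U^1) = 0$.
Consider the exact sequence of \'etale sheaves~\cite[\S2]{Shi07}
\[ 0 \longrightarrow \mathbb G_m / p \xrightarrow{\ \dlog\ } Z_U^1 \xrightarrow{\ 1 - C\ } \Omega_U^1 \longrightarrow 0. \]
The last map sends $g^p \alpha_i$ to $(g^p - g) \alpha_i$, so it is surjective on global sections.
Hence $\mathrm H^1(U, \mathbb G_m / p) = 0$, and $\Cl(R) = \Pic U$ is $p$-divisible.

Fix $q = p^e$.
Choose $f_1, \dots, f_n \in L^\times$ with $h_i(f_j) = \delta_{ij} f_j$.
They form a $p$-basis of $L$, and their divisors are divisible by $p$.
By $p$-divisibility, after multiplying the $f_j$ by $p$-th powers we may assume that their divisors are divisible by $q$.
We claim that
\[ R = \bigoplus_{0 \le a_j < q} R \cap L^q f_1^{a_1} \cdots f_n^{a_n}. \]
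This can be checked at each prime $P$ of height one.
There each $f_j$ is a unit times a $q$-th power, and these units are a $p$-basis of $R_P$ by~\eqref{eigen}.
The claim follows.

Suppose that $d > 0$.
Then $h_1(R) \subset \m$.
On the other hand $h_1(R) \not\subset \m^2$, since otherwise the $p$-th powers of $h_1$ would tend to zero.
So one of the above summands contains an element $g$ with $h_1(g) = a_1 g \in \m \setminus \m^2$.
Thus $g \in \m \setminus \m^2$ and $\Div g$ is divisible by $q$.
In particular, $R / (g)$ has multiplicity at least $q$.
But in a complete local domain, the multiplicity of $R / (g)$ is bounded in terms of the $\m$-adic order of $g$, by the theorem of Izumi and Rees~\cite{Ree89}.
For $q \gg 0$ this is a contradiction.
Hence $d = 0$, and Lemma~\ref{class} applies.
\end{proof}

\section{Rational singularities in codimension three} \label{sec three}

This section is devoted to the following result.

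\begin{thm}[Points of low codimension] \label{three}
If $p \ge 11$, $c \le 3$ and $X$ is rational at $\xi$, then $\xi$ is toral.
\end{thm}

We first split off the derivations that do not preserve $\m$.
The next lemma is a variant of Harper's structure theorem for differentially simple rings~\cite{Har61}.

\begin{lem}[Transversal slice] \label{slice}
There are elements $y_1, \dots, y_s \in \m$ and a complete local ring $(A, \n, K)$ with $R^p \subset A \subset R$, such that
\begin{enumerate}
\item the monomials $y_1^{a_1} \cdots y_s^{a_s}$ with $0 \le a_i < p$ are a basis of $R$ over $A$, and
\item $\fa \coloneqq \n R$ is the largest proper ideal of $R$ that is stable under $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $y_1, \dots, y_s \in \m$ and commuting $\partial_1, \dots, \partial_s \in T$ with $\partial_i y_j = \delta_{ij}$ and $\partial_i^p = 0$, where $s$ is maximal.
Let $A$ be the common kernel of the $\partial_i$, and let $G \subset T$ be the $A$-module of derivations that annihilate all $y_i$ and commute with all $\partial_i$.
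Taylor's formula, as in the proof of Cartier descent~\cite[Thm.~5.1]{Kat70}, gives~(1).
Applied to the operators $\operatorname{ad} \partial_i$, it shows that $T$ is generated by $G$ and the $\partial_i$.

The elements of $G$ preserve $A$, and we claim that they preserve $\n$.
Otherwise there are $v \in G$ and $y \in \n$ with $v(y) = 1$.
The derivation $w = v^p \in G$ commutes with $v$ and annihilates $y$.
So the elements $(\operatorname{ad} v)^j (y^{p-1} w)$ commute with each other, and Jacobson's formula gives
\[ (v + y^{p-1} w)^p = w + y^{p(p-1)} w^p + (p-1)! \, w = y^{p(p-1)} w^p. \]
Replace $v$ by $v + y^{p-1} w$ and iterate.
The process converges to some $\partial \in G$ with $\partial y = 1$ and $\partial^p = 0$, contrary to the maximality of $s$.

It follows that $\fa$ is stable under $T$.
It is the largest such proper ideal, because $R / \fa = K[y] / (y_1^p, \dots, y_s^p)$ has no nontrivial ideal stable under the $\partial_i$.
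\end{proof}

For the rest of this section, we assume that $c \in \{2, 3\}$ and that $X$ is rational at $\xi$.
We distinguish two cases according to the embedding dimension of $A$.

\begin{prp}[Equivariant crepant blowup] \label{blowup}
Assume that $A$ has embedding dimension at least $c + 2$.
Then $c = 3$, and there is a projective birational morphism $\pi \colon W \to \Spec \O{X, \xi}$, with a divisor lying over $\xi$, such that $W$ has rational singularities,
\[ K_W = \pi^* K_X, \qquad \T W = \pi^* \T X, \qquad \text{and} \qquad \mathrm H^i(W, \O W) = 0 \ \text{ for } i > 0. \]
\end{prp}

\begin{proof}
By faithful flatness, $A$ is Gorenstein and satisfies~\eqref{BS}.
If $\q$ is a minimal reduction of $\n$, then $A / \q$ is Gorenstein of embedding dimension $h \ge 2$, and $\n^c \subset \q$.
Hence $c = 3$ and $A / \q$ has Hilbert function $(1, h, 1)$.
So $A$ has multiplicity $e = h + 2$ and embedding dimension $e + \dim A - 2$.
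By Sally's theorem~\cite{Sal80}, the associated graded ring of such a Gorenstein ring is Gorenstein.
Its $a$-invariant is $2 - 3 = -1$.
The same is then true of
\[ \gr_\fa R = \gr_\n A \otimes_K K[y] / (y_1^p, \dots, y_s^p). \]

The ideal $\fa$ is $\m$-primary, and it is invariant under the Galois group of $K / k(\xi)$ by Lemma~\ref{slice}(2).
So it is extended from an ideal of $\O{X, \xi}$, which is stable under all derivations.
Let $W$ be the blowup of that ideal, and $E$ the exceptional Cartier divisor.
By the above, $E$ is Gorenstein, $\omega_E \cong \O E(-1)$, and $\mathrm H^i(E, \O E(j)) = 0$ for $i > 0$ and $j \ge 0$.
Thus $W$ is Gorenstein and $\omega_W|_E \cong \O E$.
The theorem on formal functions shows that $R\pi_* \O W = \O{X, \xi}$ and that $\omega_W$ is globally generated.
By duality, $\pi_* \omega_W = \omega_{X, \xi}$.
Consequently a generator $\sigma$ of $\omega_{X, \xi}$ generates $\omega_W$.

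Since $X$ is canonical at $\xi$, the form $\sigma$ is regular on the normalization of $W$.
So the conductor is the unit ideal and $W$ is normal.
Being Cohen--Macaulay and crepant over $X$, it has rational singularities.
Finally, derivations lift to the blowup of an ideal that they preserve.
The resulting map $\pi^* \T X \to \T W$ of reflexive sheaves has invertible determinant on the regular locus, because $K_W = \pi^* K_X$.
Hence it is an isomorphism.
\end{proof}

In the remaining case, $R$ is a complete intersection.
For a power series $F$ in weighted variables, we denote by $w(F)$ the least weight of a monomial occurring in $F$.

\begin{lem}[Weight inequality] \label{weights}
If $R = K[[u_1, \dots, u_{c+b}]] / (F_1, \dots, F_b)$, then for all positive rational weights we have $\sum_l w(F_l) < \sum_i w(u_i)$.
\end{lem}

\begin{proof}
We may assume that the weights are integers.
Let $D$ be a common multiple of them, and let $I \subset R$ be generated by the $u_i^{D / w(u_i)}$.
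Choose $K$-linear combinations $F_{b+1}, \dots, F_{b+c}$ of these monomials which generate a reduction $\q$ of $I$.
For $1 \le l \le b + c$, write $F_l = \sum a_{li} u_i$ with $w(a_{li}) \ge w(F_l) - w(u_i)$.
The determinant of $(a_{li})$ generates the socle of $R / \q$~\cite{Wie69}, so it does not lie in $\q$.
If the asserted inequality failed, this determinant would have weight at least $cD$.
It would then lie in $\overline{I^c} = \overline{\q^c}$, contradicting~\eqref{BS}.
\end{proof}

\begin{prp}[Complete intersection case] \label{ci}
If $p \ge 11$ and $A$ has embedding dimension at most $c + 1$, then $\xi$ is toral.
\end{prp}

\begin{proof}
Assume that $\xi$ is not toral.
Choose a coefficient field $K \subset A$ with $p$-basis $\tau$, and put $t_i = y_i^p \in \n$.

\smallskip
\emph{Step 1: The equations.}
The ring $A$ is defined by at most one equation in variables $x_j$, and $R$ is obtained from it by imposing equations $t_i = \varphi_i(x)$.
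Whenever an equation has a term linear in $x$, we use it to eliminate a variable.
We arrive at
\[ R = K[[x_1, \dots, x_{c+b-s}, y_1, \dots, y_s]] \big/ (F_1, \dots, F_b), \qquad F_l \in K[[x, t]], \]
where no $F_l$ has a term linear in $x$, and $A = K[[x, t]] / (F_1, \dots, F_b)$.
As $R$ is singular, $b \ge 1$.
Lemma~\ref{weights} with $w(x_j) = 1$ and $w(t_i) = 2$ gives $b + s(1 - 2/p) < c$.
Hence $b \le c - 1$ and $s \le c - b$.

Since $\fa$ is stable under $T$, we have $\d x_j \in \m \Omega$.
So the span of $\d R$ in $\Omega / \m \Omega$ is generated by the $s + n - c$ forms $\d y_i$ and $\d \tau_i$.
Thus $d \ge c - s$, with equality if and only if these forms are independent.

Let $\q$ be generated by $c$ general linear forms in $x$ and $y$.
Then $R / \q$ is a complete intersection of embedding dimension $b$ in which $\m^c = 0$.
If $b = 1$, it is $K[u] / (u^e)$, where $e \in \{2, 3\}$ is the order of $F_1$.
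If $b = 2$, it is defined by two coprime binary quadrics.
In each case, the Jacobian determinant of the equations is nonzero in $R / \q$.
Hence some $b \times b$ minor of $(\partial F_l / \partial x_j)$ does not lie in $\q$.
By Remark~\ref{minors} we get $d \le 2$, and even $d \le 1$ if $b = 1$ and $e = 2$.
If $b = 1$ and $e = 3$, then $c = 3$, and Lemma~\ref{weights} with $w(x_j) = 1$ and $w(t_i) = 3$ gives $s \le 1$.

Let $f_l \in K[x]$ be the initial form of $F_l$.
We are left with three cases:
\[ \begin{array}{lllll}
\text{(I)} & b = 1, & d = 1, & s = c - 1, & f_1 \text{ is a quadric in } x_1, x_2; \\
\text{(II)} & b = 1, & d = 2, & s = 1, & f_1 \text{ is a cubic in } x_1, x_2, x_3; \\
\text{(III)} & b = 2, & d = 2, & s = 1, & f_1, f_2 \text{ are coprime quadrics in } x_1, \dots, x_4.
\end{array} \]
In all of them, $d = c - s$.

\smallskip
\emph{Step 2: Linear parts.}
By Step~1 we may take $z = (y, \tau)$ in~\eqref{F}, so that $\sF$ consists of the $K[[y]]$-linear derivations.
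Its action on $\m / (\m^2, y) = \langle x_j \rangle$ is a restricted representation $\rho$ of $\g$.
We regard $\rho(v)$ as a linear vector field, and from now on $\partial_j$ stands for $\partial / \partial x_j$.
Let $v_1, \dots, v_d$ be a basis of $\sF$.
Setting $y = 0$ in Remark~\ref{minors} and taking terms of degree $d$, we find $\kappa \in K^\times$ such that
\begin{equation} \label{star}
\det \big( \rho(v_i) x_j \big)_{j \in J} \equiv \pm \kappa \det \big( \partial_j f_l \big)_{j \notin J} \mod (f_1, \dots, f_b)
\end{equation}
for every set $J$ of $d$ indices, with the signs of the Laplace expansion.
By Step~1, some right-hand side is nonzero modulo $(f_1, \dots, f_b)$.
Hence $\rho$ is injective.

Since $\xi$ is not toral, $\rho(\g) \otimes \overline K$ contains a nonzero nilpotent element.
So does $\rho(\g)$: for $d = 2$, nilpotency is the vanishing of binary forms of degree at most $4 < p$, and these split over $K$.
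We may thus assume that $N \coloneqq \rho(v_d)$ is nilpotent.
If $d = 2$, put $S \coloneqq \rho(v_1)$.
We may also assume that $[S, N] \in KN$.
Indeed, if $\g$ is not abelian, let $v_2$ span $[\g, \g]$.
Then $N, \dots, N^4$ are commutators, so they are traceless and $N$ is nilpotent.

\smallskip
\emph{Step 3: Case} (I).
By~\eqref{star}, $N$ is a multiple of the Hamiltonian vector field of $f_1$.
Therefore $f_1$ is degenerate, say $f_1 = x_1^2$.
If $c = 2$, the weights $w(x_1, x_2, t_1) = (3, 2, 6)$ contradict Lemma~\ref{weights}, since $5 + 6/p < 6 \le w(F_1)$.

Let $c = 3$, and let $a_1 t_1 + a_2 t_2$ be the linear part of $F_1 \in K[[x, t]]$.
We claim that we may assume $a_2 = 0$.
If $a_1 = 0$, exchange $y_1$ and $y_2$.
Otherwise put $a = a_2 / a_1$.
Then $t_1 + a t_2 \in \n^2$, whereas $t_2 \notin \n^2 = \fa^2 \cap A$.
Applying any $v \in T$, we get $v(a) t_2 \in \fa^2$, and so $v(a) \in \m$.
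As the $\d \tau_i$ are independent in $\Omega / \m \Omega$, this means that $a \in K^p$.
Replacing $y_1$ by $y_1 + a^{1/p} y_2$ proves the claim.
Now the weights $w(x_1, x_2, t_1, t_2) = (3, 2, 6, 4)$ contradict Lemma~\ref{weights}, since $5 + 10/p < 6 \le w(F_1)$.

\smallskip
In the other two cases there is a single variable $y$.
We give it weight $1$, so that $w(t) = p \ge 11$.
For positive integer weights $w(x_j)$, Lemma~\ref{weights} becomes
\begin{equation} \label{ineq}
\textstyle \sum_l w(F_l) \le \sum_j w(x_j).
\end{equation}
We abbreviate $\Delta = 2 x_1 x_3 - x_2^2$.
The kernels of $N$ and $N^2$ listed below are the same as in characteristic zero, since the relevant $\mathfrak{sl}_2$-modules have highest weights at most $6$.

\smallskip
\emph{Step 4: Case} (II).
Write $F = F_1$ and $f = f_1$.
The cubic $f$ has no multiple factor: if $x_1^2 \mid f$, the weights $(3, 2, 2)$ give $w(F) \ge 8$, against~\eqref{ineq}.
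If $N$ had rank one, say $N = x_1 \partial_3$, then by~\eqref{star} all $\partial_j f$ would be divisible by $x_1$, and hence $f$ by $x_1^2$.
So we may assume that $N = x_1 \partial_2 + x_2 \partial_3$.

By~\eqref{star} we have $Nf = 0$, that is, $f \in \langle x_1^3, x_1 \Delta \rangle$.
After rescaling $F$ and adding a multiple of $x_1$ to $x_3$, we get $f = x_1 \Delta$.
Now~\eqref{star} determines $S$ up to scalars and multiples of $N$, and we may assume that
\[ S = -2 x_1 \partial_1 + x_2 \partial_2 + 4 x_3 \partial_3. \]
Write $F(x, 0) = f + f' + \cdots$, where $f'$ is a quartic.
Modulo $y$, the derivation $v_1$ lifts to a derivation of $K[[x]]$ which multiplies $F(x, 0)$ by some power series.
The latter has no constant term because $Sf = 0$.
In degree four we obtain
\[ S f' \in (\partial_1 f, \partial_2 f, \partial_3 f) \subset (x_1, x_2^2). \]
The eigenvalues of $S$ on $x_3^4$ and $x_2 x_3^3$ are $16$ and $13$.
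So $x_3^4$ does not occur in $F$, and $x_2 x_3^3$ can only occur if $p = 13$.
If $p \ne 13$, the weights $(4, 3, 2)$ give $w(F) \ge 10$.
If $p = 13$, the weights $(5, 4, 3)$ give $w(F) \ge 13$.
Both contradict~\eqref{ineq}.

\smallskip
\emph{Step 5: Case} (III).
The pencil $\sP = \langle f_1, f_2 \rangle$ is preserved by $S$ and $N$, and $N^2 \sP = 0$.
We are free to make $K$-linear changes of the $x_j$ and of $F_1, F_2$.
By~\eqref{ineq}, none of the following situations can occur.
The last column contains lower bounds for $w(F_1)$ and $w(F_2)$.
\[ \begin{array}{llcc}
& & \text{weights} & \text{bounds} \\[.3ex]
\text{(a)} & \sP \subset K[x_1, x_2, x_3] & (3, 3, 3, 2) & 6, 6 \\
\text{(b)} & f_1 = x_1^2 & (3, 2, 2, 2) & 6, 4 \\
\text{(c)} & f_1 \in (x_1, x_2)^2, \ f_2 \in (x_1, x_2) & (3, 3, 2, 2) & 6, 5 \\
\text{(d)} & \sP \subset (x_1, x_2^2) & (4, 3, 2, 2) & 6, 6 \\
\text{(e)} & f_1 \in \langle x_1^2, x_1 x_4 \rangle, \ f_2 \in \langle x_1 x_3 \rangle + (x_1, x_2, x_4)^2 & (5, 4, 3, 4) & 9, 8
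\end{array} \]
We go through the four possible Jordan types of $N$.

\smallskip
\emph{Type $(2, 1, 1)$: $N = x_1 \partial_4$.}
By~(a), $N \sP \ne 0$.
So we may assume that $f_1 = N f_2 = x_1 \ell$, where $\ell = \partial_4 f_2$ does not involve $x_4$.
By~(b), $\ell \notin K x_1$.
The Jacobian minor with respect to $x_1, x_4$ is congruent to $\ell^2$ modulo $x_1$.
By~\eqref{star}, $\ell^2 \in (x_1, f_2)$.
This is impossible, because $f_2$ modulo $x_1$ involves $x_4$ and $\ell^2$ does not.

\smallskip
\emph{Type $(2, 2)$: $N = x_1 \partial_3 + x_2 \partial_4$.}
From $N^2 \sP = 0$ we get $\sP \subset (x_1, x_2)$.
Write $f_l \equiv a_l x_1 + b_l x_2$ modulo $(x_1, x_2)^2$, with linear forms $a_l, b_l$ in $x_3, x_4$.
By~\eqref{star}, $a_1 b_2 - a_2 b_1 = 0$.
In a singular $2 \times 2$ matrix of linear forms, either the rows or the columns are dependent over $K$.
This leads to~(c) or~(d).

\smallskip
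\emph{Type $(3, 1)$: $N = x_1 \partial_2 + x_2 \partial_3$.}
On quadrics,
\[ \ker N = \langle x_1^2, x_1 x_4, x_4^2, \Delta \rangle, \qquad \ker N^2 = \ker N \oplus \langle x_1 x_2, x_2 x_4 \rangle. \]
By~(a), the members of $\sP$ not involving $x_3$ form a line $K f_1$.
This line is stable under $N$, so $f_1 \in \langle x_1^2, x_1 x_4, x_4^2 \rangle$.
We may assume that $f_2 - \Delta$ does not involve $x_3$.
In the Jacobian minor with respect to $x_1, x_4$, the terms involving $x_3$ are $-2 x_3 \partial_4 f_1$.
By~\eqref{star}, this minor lies in $(x_1, x_2) + \sP$, so it does not contain the monomial $x_3 x_4$.
Hence $x_4^2$ does not occur in $f_1$, and we are in situation~(e).

\smallskip
\emph{Type $(4)$: $N = x_1 \partial_2 + x_2 \partial_3 + x_3 \partial_4$.}
Put $\Delta' = 3 x_1 x_4 - x_2 x_3$, so that $N \Delta' = \Delta$.
On quadrics,
\[ \ker N = \langle x_1^2, \Delta \rangle, \qquad \ker N^2 = \ker N \oplus \langle x_1 x_2, \Delta' \rangle. \]
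By~(a), we may assume that $f_2 \in \Delta' + \langle x_1^2, x_1 x_2, \Delta \rangle$ and $f_1 = N f_2 \in \Delta + K x_1^2$.
Since $[S, N] \in KN$, the field $S$ preserves the line $K f_1 = N \sP$ and the subspaces $\langle x_1, \dots, x_i \rangle$.
Let $\beta_1, \dots, \beta_4$ be its diagonal entries.
For $J = \{1, 2\}$, equation~\eqref{star} reads $\beta_1 x_1^2 = \pm 6 \kappa x_1^2$.
For $J = \{3, 4\}$ and modulo $(x_1, x_2)$, it reads $\beta_3 x_3^2 = \pm 2 \kappa x_3^2$.
Looking at the coefficient of $x_1 x_3$, we conclude that
\[ S f_1 = (\beta_1 + \beta_3) f_1 \ne 0. \]

As $\fa$ is stable under $T$, we can lift $v_1$ to a $K[[y]]$-linear derivation of $K[[x, y]]$ with coefficients in the ideal $(x, t)$.
Then
\[ v_1(F_1) = g_1 F_1 + g_2 F_2 \in (x, t)^2 \]
for some $g_1, g_2$.
The quadratic terms show that $g_1(0) \ne 0 = g_2(0)$.
Comparing coefficients of $y^p$, we see that the monomial $t$ does not occur in $F_1$.
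The weights $(7, 6, 5, 4)$ now give $w(F_1) \ge 12$ and $w(F_2) \ge 11$.
This contradicts~\eqref{ineq} and finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Points of codimension $\le 1$ are regular.
For $c = 2$, Proposition~\ref{blowup} shows that Proposition~\ref{ci} applies.

For $c = 3$ we argue by induction on the number of divisors over $X$ with discrepancy zero and centre $\xi$.
This number is finite: $\Spec \O{X, \xi}$ has a resolution~\cite{CP19}, and since $X$ is canonical, all such divisors appear on it.
If Proposition~\ref{ci} does not apply, let $W$ be as in Proposition~\ref{blowup}.
Its points of codimension $\le 2$ are toral.
A divisor with discrepancy zero centred at a closed point of $W$ also has discrepancy zero over $X$, and it is different from the exceptional divisors of $\pi$, which have discrepancy zero as well.
So the closed points of $W$ are toral by induction.
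Now Lemma~\ref{criterion} shows that $\xi$ is toral.
\end{proof}

\section{Proof of main results}

\subsection*{Proof of Theorem~\ref{main}}

All points of $X$ are toral, by induction on the codimension: use Theorem~\ref{three} in codimension $\le 3$ and Corollary~\ref{depth four} in codimension $\ge 4$.
The assertions now follow from Proposition~\ref{toral} and Lemma~\ref{class}. \qed

\subsection*{Proof of Theorem~\ref{purity}}

Let $\xi$ be a generic point of the singular locus, of codimension $c$.
If $c \ge 4$, then $\xi$ is toral by Corollary~\ref{depth four}.
If $c = 3$ and we are in the situation of~(2), then $\xi$ is toral by Theorem~\ref{three}.
In both cases, Lemma~\ref{isolated} yields a contradiction. \qed

\subsection*{Proof of Theorem~\ref{hyp}}

Suppose that $X$ has an equation of the given form.
It is annihilated by $x_i \partial_i - x_0 \partial_0$ for $1 \le i \le d$ and by $\partial_i$ for $i > d$.
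The maximal minors of these $n$ vector fields are, up to sign, the partial derivatives of the equation.
So the fields form a basis on the regular locus, and $\T X$ is free by normality.

Conversely, suppose that $\T X$ is free.
The point $0$ is toral by Theorem~\ref{main}, and $d \ge 1$.
Choose $h_i$ and $z_j$ as in Proposition~\ref{toral}, scaled so that $y_j \coloneqq z_j - 1 \in \m$.
The $y_j$ are independent in $\m / \m^2$.
By~\eqref{eigen}, we can complete them to a minimal system of generators of $\m$ by simultaneous eigenvectors $x_0, \dots, x_d$ of the $h_i$ that are annihilated by $h_{d+1}, \dots, h_n$.
Let $\chi_j \in \mathbb F_p^d$ be the eigenvalue of $(h_1, \dots, h_d)$ on $x_j$.
The $h_i$ lift to $P = k[[x, y]]$ by the same formulas, and the kernel of $P \to R$ is generated by a simultaneous eigenvector $F$.
After multiplying $F$ by a monomial in the $z_j$, we have $F \in k[[x, y^p]]$.
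By Remark~\ref{minors}, there is a unit $u$ such that
\begin{equation} \label{partials}
\partial F / \partial x_j \equiv u \, c_j \prod_{i \ne j} x_i \mod F.
\end{equation}
Here the $c_j \in \mathbb F_p$ are the signed maximal minors of the matrix $(\chi_0, \dots, \chi_d)$, so that $\sum c_j \chi_j = 0$.

Let $\overline F$ be the image of $F(x, 0)$ in $k[x] / (x_0^p, \dots, x_d^p)$.
Since $R$ is $F$-pure, Fedder's criterion~\cite{Fed83} gives $\overline F^{p-1} \ne 0$.
So the initial form $H$ of $\overline F$ has degree $\delta \le d + 1$.
Every monomial of $H$ has a nonzero partial derivative.
Comparing terms of degree $\delta - 1$ in~\eqref{partials}, we find that $H$ is a nonzero multiple of $M = x_0 \cdots x_d$ and that $c_0 = \dots = c_d \ne 0$.

Thus the relations among the $\chi_j$ are exactly the multiples of $\sum \chi_j = 0$.
It follows that $F$ is annihilated by all $h_i$, and that the common kernel of the $h_i$ on $P$ is $P^p[M]$.
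Hence
\[ F = \sum_{i=0}^{p-1} g_i^p M^i, \qquad g_0(0) = 0, \quad g_1(0) \ne 0. \]
By Hensel's lemma, the polynomial $\sum g_i^p Z^i$ has a simple root $g^p$ in the maximal ideal of $P^p$.
Therefore $F$ is a unit times $M - g^p$. \qed

\begin{exm}[Sharpness of the bound $p \ge 11$] \label{seven}
Let $p = 7$ and
\[ X = \{ w^2 = x^3 + a^7 x + b^7 \} \subset \mathbb A^4_k. \]
The singular locus is the curve in $X$ given by $w = 3x^2 + a^7 = 0$.
So $X$ is normal, and $\T X$ is freely generated by
\[ \partial_a, \qquad \partial_b, \qquad 2w \, \partial_x + (3x^2 + a^7) \, \partial_w. \]
Since $(w^2 - x^3)^6 \in (w^7, x^7)$, the origin is not $F$-pure.

Let us check that $X$ has rational singularities.
At a singular point other than the origin we have $x \ne 0$, so the Hessian in $w, x$ is nondegenerate.
There $X$ is formally of the form $uv = g(a, b)$ with $g \ne 0$, which is strongly $F$-regular.
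Give $w, x, a, b$ the degrees $21, 14, 4, 6$.
The corresponding weighted blowup of $X$ is the quotient of $(X \setminus 0) \times \mathbb A^1$ by $\mathbb G_m$.
So it is strongly $F$-regular and hence pseudo-rational.
The generator of $\omega_X$ has degree $45 - 42 > 0$.
It is therefore regular on the weighted blowup, and thus on every normal model above it.

Next we check that the origin is tame.
Let $R$ be its complete local ring, suppose that $7D = \Div f$, and set $\alpha = \dlog f \in \Omega$.
The basis of $\Omega$ dual to the one above has degrees $4, 6, -7$.
As there are no functions of degree $7$, there are no $1$-forms of degree $0$.
The equation $C\alpha = \alpha$ says that the homogeneous parts of $\alpha$ satisfy $C\alpha_{7i} = \alpha_i$.
So if $\alpha \ne 0$, its lowest part $\alpha_j$ has $j > 0$ and $C\alpha_j = 0$.
The sheaf $F_* \O X / \O X$ is reflexive, because $X \setminus 0$ is $F$-pure and $R$ has depth three.
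Hence $\alpha_j = \d g$ with $g$ homogeneous of degree $j$.
Replacing $f$ by $f / (1 + g)$ increases $j$.
In the limit we see that $f$ is a unit times a seventh power, so $D$ is principal.
\end{exm}

\begin{exm}[Necessity of the Cohen--Macaulay condition] \label{noncm}
Let $p$ be arbitrary and $n \ge p^3$.
We use one of the moderately ramified actions of Lorenzini and Schr\"oer~\cite{LS20}.
On the curve $\Gamma = \{ u^p - a^{p(p-1)} u = a \}$, the function $u$ is an \'etale coordinate.
The automorphism $(u, a) \mapsto (u + a^p, a)$ has order $p$, fixes only the origin, and preserves $\d u$.
Let $X$ be the quotient of $\Gamma^n$ by the diagonal action.
It has an isolated singular point, and $\T X$ is freely generated by the $\partial / \partial u_i$.
These commute and have vanishing $p$-th powers, so the $p$-th power map on $\g$ is zero.
By Lemma~\ref{class}, the singular point is not toral.
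By~\cite[Thm.~G]{Kaw26b} and Proposition~\ref{toral}, it is not $F$-pure either.

Nevertheless $X$ is terminal.
Let $\nu$ be a divisorial valuation centred at the origin of $\Gamma^n$, and choose $i$ such that $\mu = \nu(u_i)$ is minimal.
The form $\d u_1 \wedge \dots \wedge \d u_n$ generates $\omega_X$, and it has order at least $n\mu - 1$ along $\nu$.
The different of the quotient map at $\nu$ divides the product of the differences between $u_i$ and its conjugates, so it has order at most $(p - 1) \nu(a_i^p) = (p - 1) p^2 \mu < n\mu - 1$.
Hence the divisor over $X$ lying below $\nu$ has positive discrepancy.
\end{exm}

\end{document}
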